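\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\VV}{\mathbb V}
\newcommand{\calA}{\mathcal A}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calY}{\mathcal Y}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Symp}{\mathrm{Symp}}
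\newcommand{\Thet}{\mathrm{Theta}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}
\newcommand{\lra}{\longrightarrow}

\title[Theta groups and the Siegel modular variety]{Theta groups and the Siegel modular variety with arbitrary level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct smooth surjective morphisms from the Siegel modular variety over $\Zp$, with a polarization of any $p$-power degree and any level structure at $p$, to algebraic stacks of finite symplectic group schemes. From truncation level $g$ on, their fibers are the central leaves. At parahoric level they refine Hoff's morphisms to stacks of truncated displays. For a set of lattices that is not a chain, we show that displays cannot produce any smooth morphism.
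\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout the article $p$ is a prime, possibly $2$, the integer $N\geq 3$ is prime to $p$, and $(\VV,\psi)$ is a symplectic $\Qp$-vector space of dimension $2g>0$. By a \emph{lattice set} we mean a non-empty set $\calL$ of $\Zp$-lattices in $\VV$ that is stable under duality and is a finite union of homothety classes. It gives rise to a \emph{Siegel modular variety}
\[
\calA_{\calL}
\]
over $\Zp$, the moduli space of polarized diagrams of shape $\calL$ of $g$-dimensional Abelian varieties with full level $N$ structure.

When $\calL$ is a chain, of type $J\subseteq\ZZ$ say, this is the variety $\calA_{g,J,N}$ with parahoric level structure. Hoff \cite[Theorem 4.10]{Hof25} proves the smoothness of the natural morphisms
\[
\upsilon^{(m,n)}\colon \calA_{g,J,N}^{\wedge}\lra \mathrm{PolChDisp}^{(m,n)}_{g,J}
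\]
from its $p$-adic completion to the stacks of $(m,n)$-truncated polarized chains of displays. The coarsest of them, which is defined on the special fiber, yields the Ekedahl--Kottwitz--Oort--Rapoport (EKOR) stratification. The question that motivates his work also concerns the finer partition into \emph{central leaves}, the loci where the polarized diagram of $p$-divisible groups is geometrically constant.

Hoff's theorem has two restrictions: the level is parahoric, and the morphism is defined only after $p$-adic completion. One would like to remove both.

\begin{question}
For an arbitrary level structure at $p$, is there a smooth morphism from the Siegel modular variety over $\Zp$ to an algebraic stack of finite type whose fibers in characteristic $p$ are the central leaves?
\end{question}

We answer this affirmatively. The closest earlier results known to us are the following.
\begin{itemize}
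\item Shen, Yu and Zhang \cite{SYZ21} study the EKOR strata of Shimura varieties of Abelian type through zips and restricted shtukas. Hoff \cite{Hof23} extends his theorem to Kisin--Pappas models of Hodge type for $p>2$, under a hypothesis that is analyzed in \cite{KPZ24}. The level is parahoric in all of these works.

\item Grothendieck and Illusie \cite{Ill85} show that truncating a $p$-divisible group is a formally smooth operation. Wedhorn \cite{Wed01} adds principal polarizations and unramified endomorphism structures for $p>2$. Group-theoretic versions at hyperspecial level are due to Gardner and Madapusi \cite{GM24} and to Madapusi and Youcis \cite{MY26}. By base change, these results give smooth morphisms for level structures on a \emph{principally} polarized Abelian variety. This does not reach paramodular level, or Mumford's moduli space of polarizations of degree divisible by $p$.

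\item Oort \cite{Oor04} defines central leaves for polarizations of any degree and shows that a sufficiently deep truncation detects them. For principal polarizations the optimal depth is $g$, by Nicole and Vasiu \cite{NV07} and Lau, Nicole and Vasiu \cite{LNV13}. Viehmann and Wedhorn \cite{VW25} prove the existence of such bounds for reductive group schemes.
\end{itemize}

\subsection{Overview}

The letter $d$ always denotes a power of $p$. We write $\calA_d$ for the moduli scheme over $\Zp$ of $g$-dimensional Abelian schemes $A$ with a polarization $\lambda$ of degree $d^2$ and a full level $N$ structure. Our targets are built from Mumford's theta groups.

\begin{definition}[\textit{cf.} Definition \ref{def:symp}]
A \emph{symplectic group} is a finite locally free commutative group scheme $G$ with a perfect pairing $e\colon G\times G\to\Gm$ that is fppf locally the commutator pairing of a central extension of $G$ by $\Gm$. We write $\Symp_d$ for the stack of symplectic groups of order $d^2$.
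\end{definition}

This is an algebraic stack of finite type over $\Zp$. The following result is the basis for the rest of the article.

\begin{theorem}[\textit{cf.} Theorem \ref{thm:theta}]\label{intro:theta}
The morphism $\vartheta\colon\calA_d\to\Symp_d$ that sends $(A,\lambda)$ to $\ker\lambda$ with its Weil pairing is smooth.
\end{theorem}

A \emph{level} is any morphism $\calZ\to\Symp_d$ that is representable by separated schemes of finite type. It defines the scheme $\calA_{\calZ}=\calA_d\times_{\Symp_d}\calZ$. For $n\geq1$ we let $\calZ^{(n)}$ be the stack of symplectic groups $G$ of order $p^{2gn}d^2$ such that $G[p^n]$ is a truncated Barsotti--Tate group of level $n$ and height $2g$, together with a point of $\calZ$ over $p^nG$. Our main result is the following.

\begin{theorem}[\textit{cf.} Proposition \ref{prop:examples} and Theorem \ref{thm:main}]\label{intro:main}
For every level $\calZ$ and every $n\geq1$, the morphism
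\[
\vartheta^{(n)}\colon\calA_{\calZ}\lra\calZ^{(n)},\qquad (A,\lambda)\longmapsto\ker(p^n\lambda),
\]
is a smooth surjection onto an algebraic stack of finite type over $\Zp$. For $n\geq g$ its geometric fibers in characteristic $p$ are the central leaves, and no bound smaller than $g$ works for all levels.

The schemes $\calA_{\calZ}$ include $\calA_{\calL}$ for every lattice set $\calL$. They also include the normalization of $\calA_{\calL}$ in the Shimura variety of level $K_p$, for every compact open subgroup $K_p\subseteq\mathrm{GSp}(\VV)$ and every lattice set $\calL$ of $K_p$-stable lattices.
\end{theorem}

\begin{proof}[Strategy of proof]
Given a deformation of $G=\ker\lambda$, we first deform $A$ together with its subgroup $G$ and ignore the polarization. The obstruction to lifting the polarization then lies in $H^2(A/G,\calO)$. Because the Weil pairing is perfect, every such class can be removed by changing the deformation of $A$. This proves Theorem \ref{intro:theta}, and the other smoothness assertions follow by base change. Surjectivity and the description of the fibers are proved with Dieudonn\'e modules.
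\end{proof}

The new morphisms refine Hoff's, and the change of target cannot be avoided.

\begin{theorem}[\textit{cf.} Proposition \ref{prop:refine} and Theorem \ref{thm:displays}]
If $\calL$ is a chain, then modulo any power of $p$ the morphism $\upsilon^{(m,n)}$ is the composition of $\vartheta^{(j)}$, for large $j$, with a smooth morphism. If $\calL$ is not a chain, then no smooth morphism from the special fiber of $\calA_{\calL}$ to an algebraic stack factors through displays.
\end{theorem}

The first assertion uses Hoff's theorem, whereas Theorem \ref{intro:main} is independent of it. For $p>2$ we extend the smoothness and the description of the fibers to PEL moduli spaces whose order is unramified at $p$, again with arbitrary polarization and level; see Theorem \ref{thm:pel}. We do not treat ramified orders or general Shimura data of Hodge type.

\section{Theta groups and symplectic groups}

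All schemes are over $\Zp$, and a \emph{finite group} is a finite locally free commutative group scheme. A \emph{small extension} is a surjection $R'\to R$ of Artinian local rings with finite residue field $k$ whose kernel $I$ is killed by the maximal ideal of $R'$.

\subsection{The stack of symplectic groups}

\begin{definition}\label{def:symp}
A \emph{theta group} over a scheme $S$ is a central extension
\[
1\lra\Gm\lra\Theta\lra G\lra1
\]
of a finite group $G$ whose commutator pairing $e\colon G\times G\to\Gm$ is perfect. A \emph{symplectic group} is a pair $(G,e)$ that arises in this way fppf locally on $S$. We write $\Thet_d$ and $\Symp_d$ for the stacks of these objects with $G$ of order $d^2$.
\end{definition}

\begin{remark}\label{rmk:facts}
We use the following standard facts.
\begin{enumerate}
\item A commutative extension of a finite group by $\Gm$ splits fppf locally \cite[Expos\'e VIII, 3.3.1]{SGA7}. Over an algebraically closed field, a central extension of a finite group of prime order by $\Gm$ is commutative \cite[\S23, Lemma 1]{Mum70}.
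\item Let $\lambda$ be a polarization of an Abelian scheme $A$. The rigidified line bundles $L$ that induce $\lambda$ form a torsor under $A^{\vee}$ \cite[Proposition 1.2]{DP94}. The automorphisms of $L$ that cover a translation of $A$ form a theta group $\Theta(L)$ with quotient $\ker\lambda$. Its commutator is the \emph{Weil pairing} $e^{\lambda}$. Up to a universal sign this is the duality pairing between $\ker\lambda$ and $\ker\lambda^{\vee}=\ker\lambda$; see \cite[\S23]{Mum70} and \cite{MB85}.
\end{enumerate}
In particular, $(A,\lambda)\mapsto(\ker\lambda,e^{\lambda})$ defines a morphism $\vartheta\colon\calA_d\to\Symp_d$.
\end{remark}

\begin{proposition}\label{prop:algebraic}
The stack $\Symp_d$ is algebraic and of finite type over $\Zp$, with affine diagonal. The morphism $\Thet_d\to\Symp_d$ is smooth and surjective.
\end{proposition}

\begin{proof}
Isomorphisms of finite groups with pairings are represented by affine schemes of finite presentation, which gives the claim on the diagonal.

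Let $U$ be the functor of theta groups with a basis of $\calO_G$ and a section of $\Theta\to G$. Such an object is described by the structure constants of a Hopf algebra and a $2$-cocycle in $\calO(G\times G)^{\times}$, and perfectness is an open condition. So $U$ is a scheme of finite type. Bases and sections exist Zariski locally and form a torsor under the smooth group $\mathrm{GL}_{d^2}\times\mathrm{Res}_{G/S}\Gm$. Hence $U\to\Thet_d$ is smooth and surjective.

Two theta groups with the same $(G,e)$ differ by a commutative extension, so they are locally isomorphic. Thus the pullback of $\Thet_d$ along any morphism $S\to\Symp_d$ is a gerbe banded by the Cartier dual $G^{\vee}$. Such a gerbe is an algebraic stack that is smooth over $S$, even when $G^{\vee}$ is not smooth \cite[Tags 06DC and 0DN8]{Sta}. It follows that $U\to\Symp_d$ is a smooth atlas.
\end{proof}

\subsection{Lifting finite subgroups}

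Call a ring $O$ \emph{unramified at $p$} if it is finite free over $\ZZ$ and $O\otimes\Zp$ is a product of matrix algebras over unramified extensions of $\Zp$. Only $O=\ZZ$ is needed before Section \ref{subsec:pel}. The next lemma can be extracted from the deformation theory in \cite{Ill85}; we give a direct proof.

\begin{lemma}\label{lem:subgroup}
Let $O$ be unramified at $p$ and let $R'\to R$ be a small extension. Let $A$ be an Abelian scheme over $R$, let $G\subseteq A$ be a finite subgroup, and let $G'$ be a lift of $G$ to $R'$, all with compatible $O$-actions. Then the number of isomorphism classes of $O$-equivariant lifts $(A',G'\hookrightarrow A')$ of $(A,G\hookrightarrow A)$ is a power of $p$. In particular, a lift exists.
\end{lemma}

\begin{proof}
By Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM82}, $G'$ embeds into an Abelian scheme $C'$. Replacing $C'$ by $\Hom_{\ZZ}(O,C')$ makes the embedding equivariant. Put $D'=C'/G'$, write $C$ and $D$ for the reductions to $R$, and let $E=(A\times C)/G$, where $G$ is embedded antidiagonally. Then $C\to E$ is a closed immersion, and $E\to D$ is surjective with kernel $A$.

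A lift $(A',G'\hookrightarrow A')$ gives a lift $E'=(A'\times C')/G'$ of $E$ with homomorphisms $C'\to E'\to D'$ lifting the given ones. Conversely, suppose that such an $E'$ is given. By rigidity the composition $C'\to D'$ is the projection. The morphism $E'\to D'$ is smooth, so its kernel $A'$ is an Abelian scheme lifting $A$, and it contains $G'$. These constructions are mutually inverse.

Give $I$ the trivial divided powers and let $H(-)$ be the value at $R'$ of the covariant Dieudonn\'e crystal. By the Grothendieck--Messing theorem \cite[Chapter V]{Mes72}, lifts of Abelian schemes correspond functorially to lifts of the Hodge filtration to a direct summand of $H(-)$. The map $H(C)\to H(E)$ is split injective,  and $q\colon H(E)\to H(D)$ is surjective. So $C'$ and $D'$ determine direct summands $\Fil_{C'}\subseteq q^{-1}(\Fil_{D'})$ of $H(E)$. The lifts $E'$ as above correspond to the $O$-stable lifts of the Hodge filtration of $E$ that lie between them.

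As $O\otimes R'$ is separable over $R'$, all the modules involved are projective over $O\otimes R'$ or its reduction. Hence these lifts exist and form a torsor under a finite-dimensional $k$-vector space.
\end{proof}

\subsection{Smoothness of the morphism $\vartheta$}

\begin{theorem}\label{thm:theta}
The morphism $\vartheta\colon\calA_d\to\Symp_d$ is smooth.
\end{theorem}

\begin{proof}
Over $\Qp$ the scheme $\calA_d$ is smooth and symplectic groups deform uniquely. So it suffices to verify the infinitesimal lifting criterion for a small extension $R'\to R$. Let $(A,\lambda)$ be given over $R$, and let $(G',e')\in\Symp_d(R')$ lift $(G,e)=(\ker\lambda,e^{\lambda})$. The level $N$ structure lifts uniquely and will be ignored.

By Lang's theorem and Remark \ref{rmk:facts}, the polarization is induced by a line bundle $L$. By Proposition \ref{prop:algebraic}, the theta group $\Theta=\Theta(L)$ lifts to a theta group $\Theta'$ with underlying pair $(G',e')$. Let $P\to A$ be the $\Gm$-torsor of $L$ and put $B=A/G$. Then $P\to B$ is a $\Theta$-torsor. We will lift the scheme $P$ together with the action of $\Theta$.

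\emph{Step 1: invariant vector fields.}
The tangent sequence of $P_k\to A_k$ is $\Theta_k$-equivariant, and its outer terms are trivialized by invariant sections. It therefore descends to an exact sequence of vector bundles
\begin{equation}\label{eq:atiyah}
0\lra\calO_{B_k}\lra\calE\lra\Lie(A_k)\otimes\calO_{B_k}\lra0,
\end{equation}
where $\calE$ is the sheaf of $\Theta_k$-invariant vector fields on $P_k$.

A global section of $\calE$ is a $\Gm$-equivariant automorphism of $P_{k[\varepsilon]}$ that covers a translation and commutes with $\Theta_k$. It is thus a central point of $\Theta_k$ over $k[\varepsilon]$. As $e$ is perfect, the center of $\Theta_k$ is $\Gm$, so the translation is trivial. Hence the connecting map $\partial\colon\Lie(A_k)\to H^1(B_k,\calO)$ of \eqref{eq:atiyah} is injective. Both sides have dimension $g$, so it is bijective.

The next connecting map is
\[
\Lie(A_k)\otimes H^1(B_k,\calO)\lra H^2(B_k,\calO),\qquad t\otimes c\longmapsto\pm\,\partial(t)\cup c.
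\]
It is surjective because $H^*(B_k,\calO)$ is the exterior algebra on $H^1(B_k,\calO)$. Consequently the map $H^2(B_k,\calO)\to H^2(B_k,\calE)$ is zero.

\emph{Step 2: gluing.}
Choose a lift $G'\subseteq A'$ by Lemma \ref{lem:subgroup}, and choose an affine open cover $(U_i)_i$ of $B'=A'/G'$. The $\Theta'$-torsors that induce the $G'$-torsor $A'\to B'$ form a $\Gm$-gerbe on $B'$, which is trivialized modulo $I$ by $P$. Since $U_i$ is affine, $P$ lifts over $U_i$ to such a torsor $P_i$. Since $U_i\cap U_j$ is affine, there are isomorphisms $\varphi_{ij}\colon P_j\to P_i$ over $A'|_{U_i\cap U_j}$ that lift the identity. Their failure to satisfy the cocycle condition is a $2$-cocycle with values in $I\otimes_k\calO_{B_k}$.

The $\Theta'$-equivariant automorphisms of the $R'$-scheme $P_i$ that are trivial modulo $I$ form the sheaf $I\otimes_k\calE|_{U_i}$. By Step 1 our cocycle is a coboundary in $I\otimes_k\calE$. After composing the $\varphi_{ij}$ with such automorphisms, we may therefore glue the $P_i$ to a scheme $P''$ with an action of $\Theta'$. It is a $\Gm$-torsor over a flat lift $A''$ of the scheme $A$, on which $G'$ acts.

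\emph{Step 3: the polarization.}
Choose a lift of the zero section. Then $A''$ is an Abelian scheme \cite[Proposition 6.15]{MFK94}. For the universal point $x$ of $G'$, the map $a\mapsto x\cdot a-x\cdot0$ is an endomorphism of the Abelian scheme $A''_{G'}$. It is the identity modulo $I$, hence the identity by rigidity. So $G'$ acts by translations, through a closed immersion $G'\to A''$.

Let $L''$ be the line bundle of $P''$ and let $\lambda''$ be its polarization, which lifts $\lambda$. The action gives an embedding $\Theta'\to\Theta(L'')$. This is an isomorphism because $G'$ and $\ker\lambda''$ both have order $d^2$. Thus $(A'',\lambda'')$ solves the lifting problem.
\end{proof}

\subsection{Truncations}

\begin{definition}
For $n\geq1$ let $\Symp_d^{(n)}\subseteq\Symp_{p^{gn}d}$ be the substack of those $(G,e)$ that satisfy the following conditions:
\begin{itemize}
\item $G[p^n]$ is locally free of rank $p^{2gn}$.
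\item Its geometric fibers are truncated Barsotti--Tate groups of level $n$.
\end{itemize}
The first condition is locally closed, and the second is open where the first holds.
\end{definition}

\begin{corollary}\label{cor:smooth}
The morphism $\calA_d\to\Symp_d^{(n)}$ given by $(A,\lambda)\mapsto\ker(p^n\lambda)$ is smooth.
\end{corollary}

\begin{proof}
A polarization $\lambda'$ of $A$ is $p^n$ times a polarization if and only if $(\ker\lambda')[p^n]=A[p^n]$. This happens if and only if $(\ker\lambda')[p^n]$ is locally free of rank $p^{2gn}$. So our morphism is the base change of $\vartheta\colon\calA_{p^{gn}d}\to\Symp_{p^{gn}d}$ to $\Symp_d^{(n)}$.
\end{proof}

\section{Polarized Dieudonn\'e modules}\label{sec:dieudonne}

In this section $k$ is an algebraically closed field of characteristic $p$ and $n\geq1$. We put $W=W(k)$ and write $\sigma$ and $v$ for the Frobenius and the valuation of $W[1/p]$.

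We use covariant Dieudonn\'e theory. A polarized $p$-divisible group $(X,\lambda)$ of height $2g$, with $\lambda$ of any degree, corresponds to a Dieudonn\'e module $(M,F,V)$ with an alternating form $\psi\colon M\times M\to W$. The form is non-degenerate on $M_{\QQ}$ and satisfies $\psi(Fx,Fy)=p\,\sigma\psi(x,y)$. Skew-symmetric pairings on a finite group correspond to skew-symmetric $W[1/p]/W$-valued pairings on its Dieudonn\'e module for which $F$ and $V$ are adjoint. Let $M^{\vee}\supseteq M$ be the dual lattice and put
\[
M_n=p^{-n}M^{\vee},\qquad D_n=M_n/M.
\]
Then $\ker(p^n\lambda)$ corresponds to $D_n$ with the pairing $p^n\psi$, and its subgroup $\ker\lambda$ corresponds to $M^{\vee}/M$.

\subsection{A Hensel lemma}

Here only $M$ and $\psi$ matter. We identify $M_{\QQ}\otimes M_{\QQ}$ with $\End(M_{\QQ})$ by $(x\otimes y)(z)=\psi(y,z)x$. The adjoint is given by $(x\otimes y)^*=-y\otimes x$, and we write $\Sp=\{u\mid u^*u=1\}$. For $i\geq0$ put
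\[
\fM_i=p^iM\otimes M=\Hom(p^{-i}M^{\vee},M).
\]

\begin{definition}
A lattice in $\End(M_{\QQ})$ is \emph{monomial} if it equals $\bigoplus_{i,j}p^{a_{ij}}W\,e_i\otimes e_j$ for some basis $(e_i)_i$ of $M_{\QQ}$ and integers $a_{ij}=a_{ji}$. A \emph{Hensel sequence} is a sequence of monomial lattices $\fA_0\supseteq\fA_1\supseteq\dotsb$ that tends to $0$ and satisfies $\fA_i^2\subseteq\fA_{i+1}$.
\end{definition}

For example, $\fM_n,\fM_{n+1},\dotsc$ is a Hensel sequence. For any Hensel sequence, $1+\fA_i$ is a group and $u\mapsto u-1$ is a homomorphism from it to $\fA_i/\fA_{i+1}$.

\begin{lemma}\label{lem:hensel}
Let $(\fA_i)_i$ be a Hensel sequence.
\begin{enumerate}
\item For every $s=s^*$ in $\fA_i$ there is a $u\in1+\fA_i$ with $u^*(1+s)u=1$.
\item The group $\Sp\cap(1+\fA_i)$ and the module $\{a\in\fA_i\mid a^*=-a\}$ have the same image in $\fA_i/\fA_{i+1}$.
\end{enumerate}
\end{lemma}

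\begin{proof}
A self-adjoint $s\in\fA_i$ is an antisymmetric tensor, so its diagonal coefficients vanish. Hence $s=t+t^*$, where $t\in\fA_i$ is the upper triangular part of $s$. Then $(1-t)^*(1+s)(1-t)$ lies in $1+\fA_{i+1}$, and (1) follows by iteration.

If $1+a\in\Sp$ with $a\in\fA_i$, then $a+a^*=-a^*a$ equals $t+t^*$ for some $t\in\fA_{i+1}$, and $a-t$ is skew-adjoint. Conversely, let $a\in\fA_i$ be skew-adjoint. Then $(1+a)^*(1+a)$ lies in $1+\fA_{i+1}$, so by (1) we have $(1+a)u\in\Sp$ for some $u\in1+\fA_{i+1}$.
\end{proof}

\subsection{Lifting the Frobenius}

Suppose that $M$ and $\psi$ are given, but that $F$ and $V$ are defined only on $D_n$. We assume that they make $D_n$ a Dieudonn\'e module, that they are adjoint, and that $\ker F=\im V$ and $\ker V=\im F$ on $D_n/pD_n$. A \emph{lift} is a $\sigma$-linear bijection $\Phi$ of $M_{\QQ}$ such that $\Phi$ and $p\Phi^{-1}$ preserve $M_n$ and $M$ and induce $F$ and $V$ on $D_n$.

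\begin{lemma}\label{lem:lifts}
There is a lift $\Phi$, and the lattice $M^+=\Phi^{-1}M$ does not depend on it. Put
\[
\fM'_n=p^{n+1}M^+\otimes M^+,\qquad\fA=\fM_n+\fM'_n.
\]
\begin{enumerate}
\item Both $\fA,\fM_n,\fM_{n+1},\dotsc$ and $\fM'_n,p\fM'_n,\dotsc$ are Hensel sequences.
\item The lifts are exactly the maps $\Phi u$ with $u\in1+\fA$.
\item Some lift satisfies $\psi(\Phi x,\Phi y)=p\,\sigma\psi(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_i,y'_j\in M_n$ such that the $Fx_i$ and the $Vy'_j$ give bases of $\im F$ and $\im V$ in $D_n/pD_n=M_n/pM_n$. Let $x'_i,y_j\in M_n$ lift $Fx_i,Vy'_j\in D_n$. Then $(x_i,y_j)$ and $(x'_i,y'_j)$ are bases of $M_n$, and the formulas $\Phi x_i=x'_i$ and $\Phi y_j=py'_j$ define a lift.

For any lift we have $M\subseteq\Phi^{-1}M\subseteq p^{-1}M\subseteq M_n$. So $M^+$ is the preimage in $M_n$ of the kernel of $F$ on $D_n$, and it is independent of $\Phi$.

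Define $\Phi^{\dagger}$ by $\psi(\Phi^{\dagger}x,\Phi y)=p\,\sigma\psi(x,y)$. This is again a lift, because $F$ and $V$ are adjoint. From $M^+=(\Phi^{\dagger})^{-1}M$ we obtain
\begin{equation}\label{eq:dual}
(M^+)^{\vee}=p\Phi^{-1}M^{\vee}\supseteq pM^+.
\end{equation}
In a basis adapted to $M\subseteq M^+\subseteq p^{-1}M$, the lattices $\fM_n$, $\fM'_n$ and $\fA$ are monomial, and one reads off that
\begin{equation}\label{eq:A}
\fA=(p^nM^+\otimes M)\cap(p^nM\otimes M^+).
\end{equation}
By \eqref{eq:dual} we have $\psi(M^+,M^+)\subseteq p^{-1}W$. Hence $(\fM'_n)^2\subseteq p^n\fM'_n$ and
\[
\fA^2\subseteq(p^nM\otimes M^+)(p^nM^+\otimes M)\subseteq\fM_{2n-1}.
\]
This proves (1).

By \eqref{eq:dual} the lattice $M_n^-=p\Phi^{-1}M_n=p^{-n}(M^+)^{\vee}$ is the same for all lifts. Now $\Phi u$ is a lift if and only if
\[
(u-1)M_n\subseteq M^+\quad\text{and}\quad(u^{-1}-1)M_n^-\subseteq M.
\]
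In that case $uM_n^-=M_n^-$, so also $(u-1)M_n^-\subseteq M$, and \eqref{eq:A} gives $u\in1+\fA$. Conversely, every element of the group $1+\fA$ satisfies both conditions. This proves (2).

By (2) we can write $\Phi=\Phi^{\dagger}(1+s)$ with $s\in\fA$. Then $\psi(\Phi x,\Phi y)=p\,\sigma\psi((1+s)x,y)$, so $s$ is self-adjoint. If $u\in1+\fA$ is chosen as in Lemma \ref{lem:hensel}(1), then $\Phi u$ satisfies (3).
\end{proof}

\begin{proposition}\label{prop:surjective}
Every $(G,e)\in\Symp_d^{(n)}(k)$ is isomorphic to $\ker(p^n\lambda)$ for some $(A,\lambda)\in\calA_d(k)$.
\end{proposition}

\begin{proof}
Let $(D,\langle\,,\rangle)$ be the Dieudonn\'e module of $(G,e)$. Assume first that $\langle\,,\rangle$ is alternating, which is automatic for $p>2$.

The module $D[p^n]$ is free of rank $2g$ over $W/p^n$. So there is a surjection $M_n\to D$ from a free module of rank $2g$ with kernel $M\subseteq p^nM_n$. Lift the pairing to a $W[1/p]$-valued alternating form $p^n\psi$ on $M_n$. The dual of $M_n$ for this form meets $M_n$ in $M$. As $M$ contains no primitive vector of $M_n$, that dual equals $M$. Thus $\psi$ is non-degenerate, $M_n=p^{-n}M^{\vee}$ and $M\subseteq M^{\vee}$.

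The module $D/pD$ is dual to $D[p]$, so it belongs to a truncated Barsotti--Tate group of level $1$. Lemma \ref{lem:lifts}(3) now provides a polarized $p$-divisible group $(X,\lambda)$ with $\ker(p^n\lambda)\cong(G,e)$.

The Newton polygon of $X$ is symmetric, so it is that of a principally polarized Abelian variety $A_1$ \cite{Tat71}. Polarized isocrystals are classified by their Newton polygons \cite[Remark 3.4(iii)]{RR96}. Hence there is a quasi-isogeny $A_1[p^{\infty}]\to X$ that respects the polarizations. It comes from a $p$-power quasi-isogeny $A_1\to A$, and the polarization of $A_1$ induces the required polarization of $A$.

It remains to show that $\langle\,,\rangle$ is also alternating for $p=2$. The function $\langle x,x\rangle$ is additive, takes values in $\frac12W/W$ and vanishes on $FD+VD$. So it equals $\frac12\xi(x)^2$ for a homomorphism $\xi\colon D\to k$ to the Dieudonn\'e module of $\alpha_2$. Suppose that $\xi\neq0$, and write $\frac12\xi(y)=\langle z,y\rangle$. Then $z$ spans the module of a subgroup $\alpha_2\subseteq G$. This subgroup is isotropic by Remark \ref{rmk:facts}(1), so $\xi(z)=0$. Therefore the pairing
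\[
\langle x,y\rangle-\tfrac12\xi(x)\xi(y)=\langle x-\xi(x)z,y\rangle
\]
is perfect and alternating. By the case already treated it comes from an Abelian variety, so it is a commutator pairing.

Taking the Baer difference, we find a central extension of $G$ by $\Gm$ whose commutator is the pullback of a non-trivial pairing along $\xi\colon G\to\alpha_2$. The preimage of $\ker\xi$ in this extension is central, so the extension splits over $\ker\xi$. Dividing by a splitting gives a non-commutative central extension of $\alpha_2$. This contradicts Remark \ref{rmk:facts}(1).
\end{proof}

\subsection{The truncation of level $g$}

Let $(M,F,\psi)$ be the module of a polarized $p$-divisible group of height $2g$. Write $v_M$ for the valuation on $M_{\QQ}$ defined by $M$. Let $\pi_{\nu}$, $\pi_{>\nu}$ and $\pi_{<\nu}$ be the projections onto the parts of slope $\nu$, greater than $\nu$ and less than $\nu$. The following lemma is a form of the valuation estimates of Lau, Nicole and Vasiu \cite{LNV13}. We include a proof of the version we need.

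\begin{lemma}\label{lem:estimate}
For all $x\in M_{\QQ}$, all slopes $\nu$ and all $t\in\ZZ$ we have
\[
v_M(F^t\pi_{\nu}x)\geq v_M(x)+\nu t-g/2.
\]
\end{lemma}

\begin{proof}
Let $s\in(0,1)$ be irrational. Let $\mathcal D$ be the ring of twisted series $\sum_{t\in\ZZ}a_t\sigma^t$ over $W[1/p]$ such that $v(a_t)-st\to\infty$ as $|t|\to\infty$, with the valuation $v=\min_t(v(a_t)-st)$. A non-zero element has a unique dominant term, so $\mathcal D$ is a skew field. After a choice of basis, semilinear endomorphisms of $M_{\QQ}$ are matrices over $\mathcal D$, and
\begin{equation}\label{eq:resolvent}
(1-F)^{-1}=\sum_{t\geq0}F^t\pi_{>s}-\sum_{t<0}F^t\pi_{<s}.
\end{equation}

The valuation of the Dieudonn\'e determinant of $1-F$ does not depend on the basis. A simple isocrystal of rank $b$ and slope $a/b$ contributes $v(1-p^a\sigma^b)=\min(0,a-bs)$. The $2g$ slopes add up to $g$, so $v\det(1-F)\leq\min(0,g-2gs)$.

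Choose a basis of $M$ whose last $g$ vectors are mapped into $pM$ by $F$. Let $\Delta$ be the diagonal matrix with $g$ entries $\sigma^{-1}$ followed by $g$ entries $1$. Since $v(\sigma^{-1})=s$ and $v(p\sigma)=1-s$, the entries of $\Delta$ and of $Q=(1-F)\Delta$ have non-negative valuation. Moreover,
\[
v\det Q\leq g\min(s,1-s)\leq g/2.
\]
Row and column operations over the valuation ring of $\mathcal D$ diagonalize $Q$. Hence the entries of $Q^{-1}$, and so those of $(1-F)^{-1}=\Delta Q^{-1}$, have valuation at least $-g/2$.

Comparing with \eqref{eq:resolvent}, we find for $x\in M$ that
\[
v_M(F^t\pi_{>s}x)\geq st-g/2\quad(t\geq0),\qquad v_M(F^t\pi_{<s}x)\geq st-g/2\quad(t<0).
\]
These inequalities are trivially true for $s<0$ and for $s>1$. For $s<\nu<s'$ close to $\nu$ we have $\pi_{\nu}=\pi_{>s}-\pi_{>s'}=\pi_{<s'}-\pi_{<s}$. The claim follows by letting $s$ and $s'$ tend to $\nu$.
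\end{proof}

\begin{lemma}\label{lem:valuation}
There is a real valuation $w$ on the vector space $M_{\QQ}$ with the following properties:
\begin{enumerate}
\item $w(x)=\min_{\nu}w(\pi_{\nu}x)$ and $w(F\pi_{\nu}x)=w(\pi_{\nu}x)+\nu$.
\item $v_M-g/2\leq w\leq v_M$.
\item $v(\psi(x,y))\geq w(x)+w(y)+g/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:estimate}, the valuation $w_1(x)=\inf_{\nu,t}(v_M(F^t\pi_{\nu}x)-\nu t)$ satisfies (1) and (2). Its dual $w_2(y)=\inf_{x\neq0}(v(\psi(x,y))-w_1(x))$ satisfies (1), because slope $\nu$ pairs only with slope $1-\nu$. As $\psi$ is integral on $M$ and $w_1\leq v_M$, we have $w_2\geq v_M$. So $w=\min(w_1,w_2-g/2)$ has all three properties.
\end{proof}

The last step of the next proof follows the idea behind Vasiu's level modules \cite{Vas10}.

\begin{proposition}\label{prop:leaves}
Let $(X,\lambda)$ and $(X',\lambda')$ be polarized $p$-divisible groups of height $2g$ over $k$, and let $n\geq g$. For every isomorphism $\alpha\colon\ker(p^n\lambda)\to\ker(p^n\lambda')$ that respects the pairings, there is an isomorphism $(X,\lambda)\to(X',\lambda')$ that agrees with $\alpha$ on $\ker\lambda$.
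\end{proposition}

\begin{proof}
\emph{Step 1: identifying the lattices.}
Let $(M,F,\psi)$ and $(M',F',\psi')$ be the two modules. Lift $\alpha$ to a linear map $M_n\to M'_n$. It is bijective by Nakayama's lemma, and it pulls $\psi'$ back to $\psi((1+s)\,\cdot\,,\cdot)$ for a self-adjoint $s\in\fM_n$. By Lemma \ref{lem:hensel}(1) we can choose the lift to be an isometry. So we may assume that $(M',\psi')=(M,\psi)$ and that $\alpha$ is the identity. By Lemma \ref{lem:lifts}(2) we then have $F'=Fu_0$ with $u_0\in\Sp\cap(1+\fA)$.

The group $\Sp\cap(1+\fM_0)$ preserves $M$ and acts trivially on $M^{\vee}/M$. It therefore suffices to conjugate $F'$ to $F$ by an element of this group.

\emph{Step 2: moving the error into $\fM_n$.}
Write $\phi(a)=FaF^{-1}$, so that $\phi(x\otimes y)=p^{-1}Fx\otimes Fy$ and $\phi(\fM'_n)=\fM_n$. By Lemma \ref{lem:hensel}(2) we have $u_0\equiv1+a$ modulo $\fM_n$ for a skew-adjoint $a\in\fA$. Since $\fM_n$ and $\fM'_n$ are monomial for a common basis, we may take $a\in\fM'_n$. The same lemma gives a $u_1\in\Sp$ with $u_1\equiv1+a$ modulo $p\fM'_n\subseteq\fM_n$. Then $u_2=u_1^{-1}u_0$ lies in $1+\fM_n$, and
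\[
u_2F'u_2^{-1}=u_2\phi(u_1)F.
\]
So we may assume that $F'=uF$ with $u\in\Sp\cap(1+\fM_n)$.

\emph{Step 3: successive approximation.}
Let $w$ be as in Lemma \ref{lem:valuation}. For $i\geq0$ let $\fE_i$ be the $W$-span of the tensors $x\otimes y$ with $w(x)+w(y)\geq ig/2$, and put $\fE'_i=\fE_i\cap\phi^{-1}(\fE_i)$. By property (1) of $w$, these lattices are monomial for a $w$-orthogonal basis that consists of isoclinic vectors. By property (3) they form two Hensel sequences. Property (2) gives
\[
\fM_n\subseteq\fM_g\subseteq\fE_0\subseteq\fM_0.
\]

Suppose that $u\in\Sp\cap(1+\fE_i)$, and write $u\equiv1+a$ modulo $\fE_{i+1}$ with $a$ skew-adjoint. Let $a_+$, $a_0$ and $a_-$ be the components of $a$ of positive, zero and negative slope for $\phi$. They are skew-adjoint and lie in $\fE_i$. The map $\phi$ is bijective on the lattice of skew-adjoint elements of slope zero in $\fE_i$. As $k$ is algebraically closed, this lattice contains a $b_0$ with $\phi(b_0)-b_0=a_0$. Then
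\[
b=b_0-\sum_{t\geq0}\phi^t(a_+)+\sum_{t\geq1}\phi^{-t}(a_-)
\]
is a skew-adjoint element of $\fE'_i$ with $\phi(b)-b=a$.

By Lemma \ref{lem:hensel}(2) there is an $h\in\Sp$ with $h\equiv1+b$ modulo $\fE'_{i+1}$. We have $h(uF)h^{-1}=hu\phi(h)^{-1}F$ and
\[
hu\phi(h)^{-1}\equiv1+b+a-\phi(b)=1\pmod{\fE_{i+1}}.
\]
Repeat this for $i=0,1,2,\dotsc$. The product of the elements $h$ converges in $\Sp\cap(1+\fE_0)$, and it conjugates $uF$ to $F$.
\end{proof}

\section{Application to the Siegel modular variety}

As in Section \ref{sec:dieudonne}, the letter $k$ denotes an algebraically closed field of characteristic $p$.

\subsection{Level structures}

\begin{definition}
A \emph{level} is a morphism $\calZ\to\Symp_d$, for some $d$, that is representable by separated schemes of finite type. We put $\calA_{\calZ}=\calA_d\times_{\Symp_d}\calZ$. Two $k$-points $(A,\lambda,z)$ and $(A',\lambda',z')$ of $\calA_{\calZ}$ lie in the same \emph{central leaf} if some isomorphism $(A[p^{\infty}],\lambda)\to(A'[p^{\infty}],\lambda')$ carries $z$ to $z'$.
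\end{definition}

\begin{definition}
For a lattice set $\calL$, we let $\calA_{\calL}$ be the moduli problem of the following data:
\begin{itemize}
\item Abelian schemes $A_{\Lambda}$ of dimension $g$ for $\Lambda\in\calL$.
\item Compatible isogenies $A_{\Lambda}\to A_{\Lambda'}$ of degree $[\Lambda':\Lambda]$ for $\Lambda\subseteq\Lambda'$, such that $A_{\Lambda}\to A_{p^{-1}\Lambda}$ has kernel $A_{\Lambda}[p]$.
\item Isomorphisms $A_{\Lambda^{\vee}}\to A_{\Lambda}^{\vee}$ that are compatible with the isogenies, such that $A_{\Lambda}\to A_{\Lambda}^{\vee}$ is a polarization whenever $\Lambda\subseteq\Lambda^{\vee}$.
\item A full level $N$ structure.
\end{itemize}
For a chain this is the scheme $\calA_{g,J,N}$ of \cite[Definition 4.1]{Hof25}, with the indices reversed.
\end{definition}

\begin{proposition}\label{prop:examples}
The following are of the form $\calA_{\calZ}$ for a level $\calZ$:
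\begin{enumerate}
\item The moduli problem $\calA_{\calL}$, for every lattice set $\calL$. Its central leaves are the loci where the polarized diagram of $p$-divisible groups is constant up to isomorphism.
\item The normalization of $\calA_{\calL}$ in the Siegel Shimura variety over $\Qp$ of full level $N$ and of level $K_p$ at $p$, for every compact open subgroup $K_p\subseteq\mathrm{GSp}(\VV)$ that stabilizes each member of $\calL$.
\end{enumerate}
\end{proposition}

Every compact open subgroup occurs in (2), since it stabilizes some lattice and its dual.

\begin{proof}
(1) Choose $\Lambda_0\in\calL$ so small that the finite set $\calL_0=\{\Lambda\in\calL\mid\Lambda_0\subseteq\Lambda\subseteq\Lambda_0^{\vee}\}$ meets every homothety class, and put $d^2=[\Lambda_0^{\vee}:\Lambda_0]$. Let $\calZ_{\calL}\to\Symp_d$ parametrize families of finite subgroups $H_{\Lambda}\subseteq G$ of order $[\Lambda:\Lambda_0]$, for $\Lambda\in\calL_0$, subject to the following conditions:
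\begin{itemize}
\item $H_{\Lambda^{\vee}}=H_{\Lambda}^{\perp}$.
\item If $p^a\Lambda\subseteq\Lambda'$ with $a\geq0$, then $p^aH_{\Lambda}\subseteq H_{\Lambda'}$.
\item If $p^{-a}\Lambda\subseteq\Lambda'$ with $a>0$, then $\{x\in H_{\Lambda'}\mid p^ax\in H_{\Lambda}\}$ is locally free of rank $p^{2ga}[\Lambda:\Lambda_0]$.
\end{itemize}
This is locally closed in a product of Grassmannians of $\calO_G$, so it is a level.

Suppose that $G=\ker\lambda\subseteq A$. The first condition says that $\lambda$ induces an isomorphism $A/H_{\Lambda^{\vee}}\to(A/H_{\Lambda})^{\vee}$. The third says that $H_{\Lambda'}$ contains the whole preimage of $H_{\Lambda}$ under $p^a\colon A\to A$. So the last two conditions say that the quasi-isogeny $p^a\colon A/H_{\Lambda}\to A/H_{\Lambda'}$ is an isogeny whenever $a\in\ZZ$ and $p^a\Lambda\subseteq\Lambda'$. Hence $A_{p^a\Lambda}=A/H_{\Lambda}$ defines a point of $\calA_{\calL}$. The inverse construction is $A=A_{\Lambda_0}$ and $H_{\Lambda}=\ker(A\to A_{\Lambda})$. The same dictionary applies to $p$-divisible groups, which gives the claim about leaves.

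(2) Shrink $\Lambda_0$ so that $K_p$ contains all similitudes that preserve $\Lambda_0$ and act trivially on $\Lambda_0^{\vee}/\Lambda_0$. Let $\calY\to\Symp_{d,\Qp}$ be the finite \'etale morphism that parametrizes $K_p$-orbits of similitudes $\Lambda_0^{\vee}/\Lambda_0\to G$. Its pullback to $\calA_d$ is the Shimura variety. Taking the images of the subgroups $\Lambda/\Lambda_0$ gives a morphism $\calY\to\calZ_{\calL}$. Let $\calZ$ be the normalization of $\calZ_{\calL}$ in $\calY$. It is finite over $\calZ_{\calL}$ because $\Zp$ is excellent.

The morphism $\calA_{\calL}\to\calZ_{\calL}$ is smooth by Theorem \ref{thm:theta}, and normalization commutes with smooth base change \cite[Tag 03GV]{Sta}. So $\calA_{\calZ}$ is the required normalization.
\end{proof}

\subsection{Smoothness and fibers of the morphism $\vartheta^{(n)}$}

The morphism $\calA_d\to\Symp_d^{(n)}$ is smooth by Corollary \ref{cor:smooth}. It is surjective in characteristic $p$ by Proposition \ref{prop:surjective}. It is also surjective in characteristic $0$, where every type of symplectic group is realized by a product of elliptic curves.

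So every $(G,e)\in\Symp_d^{(n)}(S)$ is locally of the form $\ker(p^n\lambda)$. The subgroup $p^nG$, with the pairing $(p^nx,y)\mapsto e(x,y)$, is then locally $(\ker\lambda,e^{\lambda})$ and is therefore a symplectic group. This defines a morphism $\Symp_d^{(n)}\to\Symp_d$.

\begin{definition}
For a level $\calZ$ and $n\geq1$ we put $\calZ^{(n)}=\Symp_d^{(n)}\times_{\Symp_d}\calZ$. We write $\vartheta^{(n)}\colon\calA_{\calZ}\to\calZ^{(n)}$ for the base change of $\calA_d\to\Symp_d^{(n)}$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\calZ$ be a level and let $n\geq1$.
\begin{enumerate}
\item The stack $\calZ^{(n)}$ is algebraic and of finite type over $\Zp$, and $\vartheta^{(n)}$ is smooth and surjective.
\item For $n\geq g$, two points of $\calA_{\calZ}(k)$ have isomorphic images under $\vartheta^{(n)}$ if and only if they lie in the same central leaf.
\item For $n<g$, the conclusion of \textup{(2)} fails for $\calA_{\calZ}=\calA_1$.
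\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:algebraic} and the preceding discussion by base change. For (2), an isomorphism between the images is an isomorphism $\alpha\colon\ker(p^n\lambda)\to\ker(p^n\lambda')$ of symplectic groups whose restriction to $\ker\lambda$ carries $z$ to $z'$. By Proposition \ref{prop:leaves} this restriction extends to an isomorphism of polarized $p$-divisible groups. The converse is clear.

Part (3) is the known fact that there are principally polarized $p$-divisible groups of height $2g$ that are not determined by their polarized truncation of level $g-1$; see \cite{NV07} and \cite[Introduction]{LNV13}. All such groups occur on $\calA_1$, as we saw in the proof of Proposition \ref{prop:surjective}.
\end{proof}

\begin{corollary}
At every level, the central leaves are smooth locally closed subschemes of $\calA_{\calZ,k}$, and the closure of a leaf is a union of leaves.
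\end{corollary}

\begin{proof}
The residual gerbe of a $k$-point of $\calZ^{(g)}_k$ is locally closed and smooth over $k$, and its preimage is a leaf. As $\vartheta^{(g)}$ is open, taking preimages commutes with taking closures.
\end{proof}

\begin{remark}
Leaves are often defined with polarizations up to a scalar in $\Zp^{\times}$, as in the introduction of \cite{Hof25}. The finite group $(\ZZ/p^{2gn}d^2)^{\times}$ acts on $\calZ_{\calL}^{(n)}$ by $e\mapsto e^c$. Composing $\vartheta^{(n)}$ with the \'etale projection to the quotient stack gives Theorem \ref{thm:main}(1) and (2) for this convention.
\end{remark}

\subsection{Comparison with displays}

\begin{proposition}\label{prop:refine}
Let $\calL$ be a chain of type $J$, and fix $(m,n)$ and $r\geq1$. For all sufficiently large $j$, the reduction of $\upsilon^{(m,n)}$ modulo $p^r$ is a composition of smooth morphisms
\[
\calA_{\calL}\otimes\ZZ/p^r\xrightarrow{\ \vartheta^{(j)}\ }\calZ_{\calL}^{(j)}\otimes\ZZ/p^r\lra\mathrm{PolChDisp}_{g,J}^{(m,n)}\otimes\ZZ/p^r.
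\]
\end{proposition}

\begin{proof}
We work over $\ZZ/p^r$. By Theorem \ref{thm:main}, the stack $\calZ_{\calL}^{(j)}$ is the quotient of $\calA_{\calL}$ by the smooth groupoid $R_j=\calA_{\calL}\times_{\calZ_{\calL}^{(j)}}\calA_{\calL}$. The $R_j$ are affine over $\calA_{\calL}\times\calA_{\calL}$. Since $A[p^{\infty}]=\bigcup_j\ker(p^j\lambda)$, their inverse limit $R_{\infty}$ parametrizes isomorphisms of polarized chains of $p$-divisible groups.

The display functor gives an isomorphism between the two pullbacks of $\upsilon^{(m,n)}$ to $R_{\infty}$, and it satisfies the cocycle condition. The target stack is of finite presentation \cite[Section 3.3]{Hof25}. So the isomorphism and the cocycle condition descend to $R_j$ for large $j$, which gives the factorization. The second morphism is smooth because $\vartheta^{(j)}$ is smooth and surjective and the composition is smooth \cite[Theorem 4.10]{Hof25}.
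\end{proof}

For any lattice set, Lau's functor \cite{Lau13} attaches a polarized diagram of displays to each point of $\calA_{\calL}$ over a $k$-algebra $R$. We say that a morphism $f$ from $\calA_{\calL,k}$ to a stack \emph{factors through displays} if $f(x)\cong f(y)$ whenever $x,y\in\calA_{\calL}(R)$ have isomorphic polarized diagrams of displays. The following lemma is well known.

\begin{lemma}\label{lem:rigid}
Over an Artinian local $k$-algebra with residue field $k$, every deformation of an ordinary display is uniquely isomorphic to the constant deformation. Every morphism between such deformations is constant.
\end{lemma}

\begin{proof}
We use the matrix description in \cite[Definitions 2.7 and 2.9]{Hof25}. An ordinary display over $k$ has a normal decomposition and a basis in which the divided Frobenius is the identity matrix. By induction on the length, it suffices to deform across an ideal $I$ that is killed by the maximal ideal. Then $W(I)^2=0$ and $\sigma(W(I))=0$.

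Let $V$ be the Verschiebung of $W(I)$. For matrices $a,b,c,c'$ over $W(I)$, the map of pairs $f=\begin{psmallmatrix}a&b\\Vc&c'\end{psmallmatrix}$ satisfies
\[
f-\widetilde f=\begin{pmatrix}a&b\\Vc-c&c'\end{pmatrix}.
\]
As $V-1$ is bijective on $W(I)$, every matrix over $W(I)$ is of the form $f-\widetilde f$ for a unique $f$. Now $1+f$ is an isomorphism from the constant deformation to the one with divided Frobenius $\Psi$ if and only if $f-\widetilde f=\Psi-1$. Likewise, $f$ is a morphism of constant deformations if and only if $f=\widetilde f$. Both claims follow.
\end{proof}

The next theorem shows that the parahoric hypothesis in Hoff's theorem is optimal. It generalizes the familiar non-reducedness of $X_0(p^2)$ modulo $p$; see \cite[Chapter 13]{KM85}.

\begin{theorem}\label{thm:displays}
For a lattice set $\calL$ the following are equivalent:
\begin{enumerate}
\item $\calL$ is a chain.
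\item Some smooth morphism from $\calA_{\calL,k}$ to an algebraic stack over $k$ factors through displays.
\item The ordinary locus of $\calA_{\calL,k}$ is reduced.
\end{enumerate}
\end{theorem}

\begin{proof}
Hoff's theorem shows that (1) implies (2).

Let $f\colon\calA_{\calL,k}\to\calY$ be as in (2), and let $x$ be an ordinary $k$-point. The fiber $Y$ of $f$ over $f(x)\colon\operatorname{Spec}k\to\calY$ is smooth over $k$. By Lemma \ref{lem:rigid}, every deformation of $x$ over an Artinian local $k$-algebra lifts to $Y$. It therefore extends along every surjection of such algebras. So $\calA_{\calL,k}$ is smooth at $x$, and (3) holds.

Finally, suppose that $\calL$ contains incomparable lattices $\Lambda_1$ and $\Lambda_2$. We construct a non-reduced ordinary point.

\emph{Step 1: a Lagrangian subspace.}
Choose a basis $(b_i)_i$ of $\Lambda_1+\Lambda_2$ that is adapted to both lattices, with $b_1\in\Lambda_1\setminus\Lambda_2$ and $b_2\in\Lambda_2\setminus\Lambda_1$. The hyperplane $b_1^*=b_2^*$ is of the form $z^{\perp}$ and contains $b_1+b_2$. Choose a Lagrangian subspace $U\subseteq\VV$ that contains $z$ and $b_1+b_2$. Then $b_1^*=b_2^*$ on $U$, so this linear form is divisible by $p$ on $U\cap\Lambda_1$ and on $U\cap\Lambda_2$. Hence
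\begin{equation}\label{eq:nonsplit}
b_1+b_2\notin(U\cap\Lambda_1)+(U\cap\Lambda_2).
\end{equation}
Let $T$ be a Lagrangian complement of $U$, and let $T_{\Lambda}\subseteq T$ be the projection of $\Lambda$. The lattices $U\cap\Lambda$ and $T_{\Lambda^{\vee}}$ are dual under $\psi$.

\emph{Step 2: an ordinary point.}
Take a principally polarized ordinary Abelian variety of dimension $g$ over $k$, and identify its rational $p$-adic Tate module with $T$. A $p$-power quasi-isogeny from it to an Abelian variety $A$ is the same as a pair of lattices in $T$, namely the Tate modules of $A$ and $A^{\vee}$. The pairs $(T_{\Lambda},T_{\Lambda^{\vee}})$ thus define a point $x\in\calA_{\calL}(k)$.

For a $\Zp$-module $C$, consider the families of bilinear maps $q_{\Lambda}\colon T_{\Lambda}\times T_{\Lambda^{\vee}}\to C$ with the following properties:
\begin{itemize}
\item For $\Lambda\subseteq\Lambda'$, the maps $q_{\Lambda}$ and $q_{\Lambda'}$ agree on $T_{\Lambda}\times T_{\Lambda'^{\vee}}$.
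\item $q_{\Lambda}(t,t')=q_{p\Lambda}(pt,p^{-1}t')=q_{\Lambda^{\vee}}(t',t)$.
\end{itemize}
They form the module $\Hom(P,C)$ for a finitely generated $\Zp$-module $P$. By the theory of Serre--Tate coordinates \cite[Theorem 2.1]{Kat81}, the completion of $\calA_{\calL,k}$ at $x$ is $\Hom(P,\widehat{\mathbb G}_m)$. It is non-reduced if $P$ has torsion.

\emph{Step 3: the module $P$ has torsion.}
For $t\in T_{\Lambda}$ choose $u\in U$ with $t+u\in\Lambda$, and put $q_{\Lambda}(t,t')=\psi(u,t')\in\Qp/\Zp$. This is well defined and has the properties above. The symmetry expresses that $\psi(t+u,t'+u')\in\Zp$ for $t'+u'\in\Lambda^{\vee}$.

If $P$ were torsion-free, this family would lift to $\Qp$. The lift would be given by a single bilinear form $\psi(\beta t,t')$ on $T$, where $\beta\colon T\to U$ is linear. Then the projection $\VV\to U$ given by $t+u\mapsto u-\beta t$ would map each $\Lambda\in\calL$ into $U\cap\Lambda$. Applying it to $b_1+b_2\in U$ contradicts \eqref{eq:nonsplit}.
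\end{proof}

\subsection{Endomorphisms}\label{subsec:pel}

Let $O$ be an order in a semisimple $\QQ$-algebra that is stable under a positive involution $*$ and is unramified at $p$. Let $\calA_d^O\to\calA_d$ parametrize actions of $O$ for which the Rosati involution induces $*$. Let $\Symp_d^O\to\Symp_d$ parametrize actions with $e(bx,y)=e(x,b^*y)$. Using these in place of $\calA_d$ and $\Symp_d$, we define levels $\calZ\to\Symp_d^O$, the schemes $\calA_{\calZ}^O$, their central leaves and the stacks $\calZ^{(n)}$ as before.

\begin{theorem}\label{thm:pel}
Assume that $p>2$. For every level $\calZ\to\Symp_d^O$ and every $n\geq1$, the morphism $\calA_{\calZ}^O\to\calZ^{(n)}$ is smooth. For $n\geq g$ its non-empty geometric fibers in characteristic $p$ are the central leaves.
\end{theorem}

\begin{proof}
By base change, as in Corollary \ref{cor:smooth}, the first claim reduces to the smoothness of $\calA_d^O\to\Symp_d^O$ for all $d$. In characteristic $0$ the source is smooth and the objects of the target deform uniquely. So let $R'\to R$ be a small extension, let $(A,\lambda)\in\calA_d^O(R)$, and let $(G',e')\in\Symp_d^O(R')$ lift $\ker\lambda$. By Lemma \ref{lem:subgroup}, the set $\Sigma$ of isomorphism classes of equivariant lifts $(A',G'\hookrightarrow A')$ has odd cardinality.

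For such a lift put $B'=A'/G'$. The dual isogeny $B'^{\vee}\to A'^{\vee}$ lifts $\lambda^{\vee}=\lambda$. Its kernel is the Cartier dual of $G'$, which we identify with $G'$ through $e'$, using the sign from Remark \ref{rmk:facts}(2). Letting $O$ act through $*$, we obtain an element $(B'^{\vee},G'\hookrightarrow B'^{\vee})$ of $\Sigma$. As $e'$ is skew-symmetric, this construction is an involution of $\Sigma$, and so it has a fixed point. For a fixed point, $A'\cong B'^{\vee}\to A'^{\vee}$ is a polarization that lifts $\lambda$ and has kernel $(G',e')$. This proves the smoothness.

For the second claim we run the proof of Proposition \ref{prop:leaves} inside the commutant of $O$ in $\End(M_{\QQ})$. The commutant is stable under $*$, under $\phi$ and under the slope projections. Only three points need a different justification:
\begin{itemize}
\item The map $\alpha$ has an $O$-linear lift, because $M_n$ is projective over $O\otimes W$.
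\item Lemma \ref{lem:hensel} holds for the intersections of the lattices $\fA_i$ with the commutant, because we can take $t=s/2$ in its proof.
\item In Step 2, a skew-adjoint $O$-linear $a\in\fA$ is congruent modulo $\fM_n$ to such an element of $\fM'_n$. Indeed, taking $O$-central elements is exact on bimodules because $O\otimes W$ is separable over $W$, and taking skew-adjoint elements is exact because $p>2$.\qedhere
\end{itemize}
\end{proof}

\begin{thebibliography}{BBM82}

\bibitem[BBM82]{BBM82} P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math., vol.~930, Springer, 1982.

\bibitem[DP94]{DP94} P.~Deligne and G.~Pappas, \emph{Singularit\'es des espaces de modules de Hilbert, en les caract\'eristiques divisant le discriminant}, Compos.\ Math.\ \textbf{90} (1994), 59--79.

\bibitem[GM24]{GM24} Z.~Gardner and K.~Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, preprint arXiv:2412.10226 (2024).

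\bibitem[Hof23]{Hof23} M.~Hoff, \emph{On parahoric $(\mathcal G,\mu)$-displays}, preprint arXiv:2311.00127 (2023).

\bibitem[Hof25]{Hof25} M.~Hoff, \emph{The EKOR stratification on the Siegel modular variety with parahoric level structure}, \'Epijournal G\'eom.\ Alg\'ebrique \textbf{9} (2025), Article 5.

\bibitem[Ill85]{Ill85} L.~Illusie, \emph{D\'eformations de groupes de Barsotti--Tate (d'apr\`es A.~Grothendieck)}, Ast\'erisque \textbf{127} (1985), 151--198.

\bibitem[Kat81]{Kat81} N.~Katz, \emph{Serre--Tate local moduli}, in: Surfaces alg\'ebriques, Lecture Notes in Math., vol.~868, Springer, 1981, pp.~138--202.

\bibitem[KM85]{KM85} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann.\ of Math.\ Stud., vol.~108, Princeton Univ.\ Press, 1985.

\bibitem[KPZ24]{KPZ24} M.~Kisin, G.~Pappas and R.~Zhou, \emph{Integral models of Shimura varieties with parahoric level structure, II}, preprint arXiv:2409.03689 (2024).

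\bibitem[Lau13]{Lau13} E.~Lau, \emph{Smoothness of the truncated display functor}, J.~Amer.\ Math.\ Soc.\ \textbf{26} (2013), 129--165.

\bibitem[LNV13]{LNV13} E.~Lau, M.-H.~Nicole and A.~Vasiu, \emph{Stratifications of Newton polygon strata and Traverso's conjectures for $p$-divisible groups}, Ann.\ of Math.\ \textbf{178} (2013), 789--834.

\bibitem[MY26]{MY26} K.~Madapusi and A.~Youcis, \emph{On canonicity for integral models of Shimura varieties with hyperspecial level}, preprint arXiv:2604.06442 (2026).

\bibitem[Mes72]{Mes72} W.~Messing, \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math., vol.~264, Springer, 1972.

\bibitem[MB85]{MB85} L.~Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian varieties}, Oxford Univ.\ Press, 1970.

\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

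\bibitem[NV07]{NV07} M.-H.~Nicole and A.~Vasiu, \emph{Minimal truncations of supersingular $p$-divisible groups}, Indiana Univ.\ Math.~J.\ \textbf{56} (2007), 2887--2897.

\bibitem[Oor04]{Oor04} F.~Oort, \emph{Foliations in moduli spaces of abelian varieties}, J.~Amer.\ Math.\ Soc.\ \textbf{17} (2004), 267--296.

\bibitem[RR96]{RR96} M.~Rapoport and M.~Richartz, \emph{On the classification and specialization of $F$-isocrystals with additional structure}, Compos.\ Math.\ \textbf{103} (1996), 153--181.

\bibitem[SGA7]{SGA7} A.~Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math., vol.~288, Springer, 1972.

\bibitem[SYZ21]{SYZ21} X.~Shen, C.-F.~Yu and C.~Zhang, \emph{EKOR strata for Shimura varieties with parahoric level structure}, Duke Math.~J.\ \textbf{170} (2021), 3111--3236.

\bibitem[Sta]{Sta} The Stacks Project Authors, \emph{Stacks project}, \texttt{stacks.math.columbia.edu}.

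\bibitem[Tat71]{Tat71} J.~Tate, \emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T.~Honda)}, S\'eminaire Bourbaki, Exp.~352, Lecture Notes in Math., vol.~179, Springer, 1971.

\bibitem[Vas10]{Vas10} A.~Vasiu, \emph{Reconstructing $p$-divisible groups from their truncations of small level}, Comment.\ Math.\ Helv.\ \textbf{85} (2010), 165--202.

\bibitem[VW25]{VW25} E.~Viehmann and T.~Wedhorn, \emph{Moduli of truncated shtukas and displays}, with an appendix by C.~Lang, preprint arXiv:2506.01740 (2025).

\bibitem[Wed01]{Wed01} T.~Wedhorn, \emph{The dimension of Oort strata of Shimura varieties of PEL-type}, in: Moduli of abelian varieties, Progr.\ Math., vol.~195, Birkh\"auser, 2001, pp.~441--471.

\end{thebibliography}
\end{document}
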